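\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the energy concentration bound]{A short proof of
Shvydkoy's bound on energy concentration in incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy proved that a solution of the $N$-dimensional Euler equation which is
regular on $[0,T)$ and lies in $L^rL^\infty$, $r\geq \frac2N+1$, places no
energy at time $T$ on sets of Hausdorff dimension below $N-\frac{2}{r-1}$, and
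none on points when $r=\frac2N+1$. We derive both statements from one
differential inequality, the product of two elementary bounds on a localized
energy. The proof needs no iteration, no cut-off in time and no $L^p$ theory of
singular integrals. It also applies to the three-dimensional Navier--Stokes
equation. A short proof of the companion theorem on energy drain is included,
with the rate $T-t$ in place of $(T-t)^{1-\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$ and $T<\infty$, and let $u$ solve the Euler equations
\begin{equation}\label{ee}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(0)=u_0
\end{equation}
in $\R^N$. All solutions in this note are regular before time $T$, meaning that
$u\in C([0,T);H^\gamma)$ for some $\gamma>\frac N2+1$. The pressure is
\begin{equation}\label{p}
p=R_iR_j(u_iu_j),
\end{equation}
where $R_iR_j$ is the Fourier multiplier with symbol $-\xi_i\xi_j/|\xi|^2$. We
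use two facts about this operator: it is bounded on $L^2$, by Plancherel's
theorem, and away from the origin its kernel is bounded by $C|x|^{-N}$. Regular
solutions satisfy $\|u(t)\|_2=\|u_0\|_2$ and the local energy balance
\begin{equation}\label{locen}
\frac{d}{dt}\int |u|^2\sigma\,dx=\int(|u|^2+2p)\,u\cdot\nabla\sigma\,dx
\end{equation}
for every compactly supported Lipschitz function $\sigma=\sigma(x)$.

To describe where the energy goes at a possible blow-up, Shvydkoy \cite{S}
introduced the energy measure $\E_T$ on an open set $\Omega\subset\R^N$,
\[
\int\sigma\,d\E_T=\lim_{t\to T}\int|u(t,x)|^2\sigma(x)\,dx,
\qquad \sigma\in C_c(\Omega),
\]
together with its concentration dimension
\[
d_T=\inf\{\dim_{\cH}S:\ S\subset\Omega,\ \E_T(S)>0\}.
\]
His main result, Theorem~\ref{t:main} below, says that
$u\in L^rL^\infty(\Omega)$ forces $d_T\geq d:=N-\frac2{r-1}$, and excludes
atoms when $d=0$.

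The proof in \cite{S} treats $d=0$ by a separate argument. For $d>0$ it
establishes the bound $\E_T(B_\rho)\lesssim\rho^{d-\delta}$ on each small ball,
by decomposing the pressure over dyadic shells and substituting the resulting
energy inequality into itself about $d/\delta$ times. Leslie and Shvydkoy
\cite{LS2} gave two further proofs, which extend to $L^qL^p$ classes. The first
is an induction on scales that removes the $\delta$. The second rests on the
technique of \cite{LS1}. There one covers the set by space-time cylinders,
tests the energy balance with a cut-off built from all of them, estimates each
term in mixed norms with the help of a summation lemma, and optimizes the
heights of the cylinders. The pressure is handled by the Calder\'on--Zygmund
theorem, so $L^\infty$ is reached through interpolation. Estimates on cylinders
also give the same exponent for space-time dissipation measures, see De Rosa,
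Drivas and Inversi \cite{DDI}. For results under other hypotheses see Chae and
Wolf \cite{CW} and Tan and Yin \cite{TY}.

Our argument is as follows. Let $E(t)$ be the energy near a union of $n$ balls
of the same radius $\rho$, and let $f=1+\|u\|_{L^\infty(\Omega)}$. Trivially
$E\lesssim n\rho^Nf^2$, and \eqref{locen} gives $E'\lesssim f/\rho$. Hence
\[
E^{\frac{r-1}2}E'\lesssim (n\rho^d)^{\frac{r-1}2}f^r,
\]
and the right hand side is integrable up to $T$. So the final energy of the
union is controlled by a positive power of $n\rho^d$. For a single ball this is
weaker than the bounds of \cite{S,LS2}, which we do not recover. But it applies
at once to all the balls of a given size in a cover, and then any positive
power is enough to sum over the sizes.

The two bounds on $E$ are not new. For a single ball they are essentially those
used in \cite[Section~2.1]{S} to exclude atoms. Splitting the pressure at a
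fixed distance and sorting a cover by dyadic radii are standard devices, used
for instance in \cite[Section~3]{LS2} and \cite[Section~3]{LS1}, respectively.
Our contribution is the observation that the product of the two bounds, taken
on a union of balls, proves the whole theorem.

The complete proof is in Section~\ref{s:conc}. The remaining sections treat the
two other results of \cite{S} mentioned in the abstract. In
Section~\ref{s:merger} a small change in Shvydkoy's argument shortens the proof
of his theorem on local merger and energy drain, and improves the rate.
Viscosity is added in Section~\ref{s:nse}.

\section{Energy concentration}\label{s:conc}

\begin{theorem}[Shvydkoy \cite{S}]\label{t:main}
Let $r\geq\frac2N+1$, and let $u$ be a regular solution of \eqref{ee} that
belongs to $L^r([0,T);L^\infty(\Omega))$. Then $d_T\geq N-\frac2{r-1}$. In the
endpoint case $r=\frac2N+1$, the measure $\E_T$ has no atoms.
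\end{theorem}

Since $T<\infty$, the case $r=\infty$ follows from the others, and we assume
that $r$ is finite. Put
\[
a=\frac{r-1}{2},\qquad d=N-\frac1a,\qquad f(t)=1+\|u(t)\|_{L^\infty(\Omega)}.
\]
The function $f$ is finite on $[0,T)$ and lies in $L^r(0,T)$. Below, $K$ is a
compact subset of $\Omega$, and the constants implied by $\lesssim$ depend only
on $N$, $r$, $u$, $\Omega$ and $K$. Both cases of the theorem come from one
estimate.

\begin{lemma}\label{l:union}
The measure $\E_T$ exists. If $A$ is a union of $n$ balls of radius $\rho$
whose concentric doubles lie in $K$, then for every $t\in[0,T)$,
\begin{equation}\label{key}
\E_T(A)^{1+a}\lesssim \big(n\rho^Nf(t)^2\big)^{1+a}
+(n\rho^d)^a\int_t^Tf^r\,d\tau .
\end{equation}
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{Case $r=\frac2N+1$}\label{ss:atom}
Here $d=0$. Given $x_0\in\Omega$, let $K$ be a compact neighborhood of $x_0$
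and apply \eqref{key} to $A=B_\rho(x_0)$. As $\rho\to0$ we get
\[
\E_T(\{x_0\})^{1+a}\lesssim\int_t^Tf^r\,d\tau,
\]
and the right hand side tends to zero as $t\to T$.

\subsection{Case $r>\frac2N+1$}\label{ss:dim}
Let $S\subset\Omega$ and $\dim_{\cH}S<s<d$. We must show that $\E_T(S)=0$. By
countable subadditivity we may assume that $S\Subset\Omega$, and we let $K$ be
a compact neighborhood of $\overline S$. Since $\cH^s(S)=0$, for every large
$m$ we can cover $S$ by balls centered in $S$, with radii
$\rho_i\in\{2^{-k}:k\geq m\}$ and $\sum_i\rho_i^s\leq1$. Let $n_k$ be the
number of balls of radius $2^{-k}$, and let $A_k$ be their union. Then
$n_k\leq2^{ks}$, so
\[
n_k2^{-kN}\leq n_k2^{-kd}\leq2^{-k(d-s)}\leq1 .
\]
Thus \eqref{key} with $t=0$ gives $\E_T(A_k)^{1+a}\lesssim2^{-k(d-s)a}$, and
\[
\E_T(S)\leq\sum_{k\geq m}\E_T(A_k)
\lesssim\sum_{k\geq m}2^{-k(d-s)\frac{a}{1+a}}\longrightarrow0
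\quad\text{as }m\to\infty .
\]

\begin{proof}[Proof of Lemma~\ref{l:union}]
We have $\||u|^2\|_{L^2(\Omega)}\leq f\|u_0\|_2$. Write
\begin{equation}\label{split}
p=R_iR_j(\one_\Omega\,u_iu_j)+R_iR_j(\one_{\Omega^c}\,u_iu_j).
\end{equation}
The first term has $L^2$ norm $\lesssim f$. The second, which is absent if
$\Omega=\R^N$, is bounded on $K$ by $C\dist(K,\Omega^c)^{-N}\|u_0\|_2^2$.
Therefore
\[
\||u|^2+2p\|_{L^2(K)}\lesssim f .
\]
Let $\sigma\geq0$ be Lipschitz and supported in $K$, and set
$E(t)=\int|u|^2\sigma\,dx$. Then
\begin{equation}\label{two}
E\leq\|\sigma\|_1\,f^2,\qquad |E'|\lesssim\|\nabla\sigma\|_\infty\,f .
\end{equation}
The first bound is immediate, and the second is the Cauchy--Schwarz inequality
applied to \eqref{locen}. In particular $E'\in L^1(0,T)$, so $E$ has a limit at
$T$. As $K$ and $\sigma$ are arbitrary and the total energy is bounded, $\E_T$
exists.

Now take
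\begin{equation}\label{sigma}
\sigma(x)=\big(1-\rho^{-1}\dist(x,A)\big)_+ ,
\end{equation}
for which $\|\sigma\|_1\lesssim n\rho^N$ and
$\|\nabla\sigma\|_\infty\leq\rho^{-1}$. By \eqref{two},
\[
(E^{1+a})'=(1+a)E^aE'\lesssim(n\rho^N)^a\rho^{-1}f^{2a+1}=(n\rho^d)^af^r .
\]
Integrate from $t$ to $T$. Since $E(t)\lesssim n\rho^Nf(t)^2$ and
$\lim_{\tau\to T}E(\tau)\geq\E_T(A)$, the result is \eqref{key}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
The covering technique of \cite{LS1} also handles sets of finite Hausdorff
measure in the critical dimension. This goes beyond Theorem~\ref{t:main}, but
\eqref{two} gives it too: \emph{if $\cH^d(S)<\infty$, then $\E_T(S)=0$.}
Indeed, for $\lambda\geq f(0)$ the function $(E-\lambda^2\|\sigma\|_1)_+$
vanishes whenever $f\leq\lambda$, in particular at $t=0$. Integrating its
derivative, we find
\[
\E_T(A)\lesssim\lambda^2n\rho^N+\frac1\rho\int_{\{f>\lambda\}}f\,dt .
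\]
Cover $S\Subset\Omega$ as above, now with $\sum_{k\geq m}n_k2^{-kd}\leq H$,
where $H$ is independent of $m$. Fix $\varepsilon>0$, let $m$ be large, and
choose $\lambda^{r-1}=\varepsilon2^k$ for the set $A_k$. Summing the geometric
series under the integral gives
\[
\E_T(S)\lesssim\varepsilon^{1/a}H
+\frac1\varepsilon\int_{\{f^{r-1}>\varepsilon2^m\}}f^r\,dt .
\]
Let $m\to\infty$ and then $\varepsilon\to0$.
\end{remark}

\section{Local merger}\label{s:merger}

The next statement is \cite[Theorem~3.1]{S} with $T-t$ in place of
$(T-t)^{1-\delta}$. Energy drain is the case $u_1=0$. As in \cite{S}, we
estimate the difference of the solutions on nested domains. The change is that
we square the cut-off, which makes the resulting inequality linear.

\begin{theorem}\label{t:merger}
Let $u_1,u_2$ be regular solutions of the Euler equations on $[0,T)$ such that
$\nabla u_1,u_2\in L^r([0,T);L^\infty(\Omega))$ for some $r>1$. If
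$w=u_1-u_2$ tends to zero in $L^2(\Omega)$ as $t\to T$, then for every open
$\Omega'\Subset\Omega$ there is a constant $C$ such that
\[
\|w(t)\|_{L^2(\Omega')}\leq C(T-t),\qquad 0\leq t<T .
\]
\end{theorem}

\begin{proof}
In this proof the constants may depend on everything except time. Fix an
integer $M$ with $M(1-\frac1r)\geq1$ and open sets
$\Omega'=U_0\Subset U_1\Subset\dots\Subset U_M\Subset\Omega$. Comparing $u_1$
with its averages over balls of a fixed small radius, we see that
$\|u_1\|_{L^\infty(U_M)}\lesssim\|u_1\|_2+\|\nabla u_1\|_{L^\infty(\Omega)}$.
Hence
\[
g=\big\||u_1|+|\nabla u_1|+|u_2|\big\|_{L^\infty(U_M)}\in L^r(0,T).
\]
The difference solves
\[
w_t+u_2\cdot\nabla w+w\cdot\nabla u_1+\nabla q=0,\qquad
q=R_iR_j(w_iu_{1,j}+u_{2,i}w_j).
\]
For $0\leq k<M$, choose $\sigma\in C_c^\infty(U_{k+1})$ equal to $1$ on $U_k$.
Splitting $q$ as in \eqref{split}, with $U_{k+1}$ in the role of $\Omega$,
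gives $\|q\|_{L^2(\supp\sigma)}\lesssim g\|w\|_{L^2(U_{k+1})}+1$. Also,
\[
\frac12\frac d{dt}\|\sigma w\|_2^2=\int\sigma w\cdot
\big[(u_2\cdot\nabla\sigma)w-\sigma(w\cdot\nabla)u_1+2q\nabla\sigma\big]\,dx .
\]
By the Cauchy--Schwarz inequality, the locally Lipschitz function
$\|\sigma w\|_2$ satisfies
\[
\Big|\frac d{dt}\|\sigma w\|_2\Big|\lesssim g\|w\|_{L^2(U_{k+1})}+1
\]
almost everywhere, and by assumption it tends to zero at $T$. Let
$Y_k(t)=\sup_{t\leq\tau<T}\|w(\tau)\|_{L^2(U_k)}$. Integrating back from $T$
and using H\"older's inequality, we obtain
\[
Y_k(t)\lesssim(T-t)^{1-\frac1r}\,Y_{k+1}(t)+(T-t).
\]
Since $Y_M$ is bounded, these $M$ inequalities give $Y_0(t)\lesssim T-t$.
\end{proof}

\section{The Navier--Stokes system}\label{s:nse}

Now let $N=3$, and add $\nu\Delta u$, $\nu>0$, to the right hand side of the
first equation in \eqref{ee}. For a regular solution, \eqref{p} still holds,
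$\|u(t)\|_2\leq\|u_0\|_2$, and $\nabla u\in L^2([0,T);L^2)$. The following was
proved in \cite{S} for $r<\frac74$. For the larger range see \cite{LS2}.

\begin{corollary}
Let $\frac53\leq r\leq2$, and let $u\in L^r([0,T);L^\infty(\Omega))$ be a
regular solution of the Navier--Stokes equations on $[0,T)$. Then
$d_T\geq\frac{3r-5}{r-1}$. If $r=\frac53$, then $\E_T$ has no atoms.
\end{corollary}

\begin{proof}
Viscosity adds to \eqref{locen} a term bounded by
$C_\sigma(1+\|\nabla u\|_2^2)$. This is integrable in time, so $\E_T$ exists as
before. With $\sigma$ as in \eqref{sigma}, repeat the proof of
Lemma~\ref{l:union} for $E=\int|u|^2\sigma^2\,dx$. Only an upper bound on $E'$
is needed, and the new term in $E'$ is
\begin{align*}
2\nu\int\sigma^2u\cdot\Delta u\,dx
&=2\nu\int|u|^2|\nabla\sigma|^2\,dx-2\nu\int|\nabla(\sigma u)|^2\,dx\\
&\leq2\nu\rho^{-2}f\,\|u_0\|_2\,|\supp\sigma|^{1/2}
\lesssim\nu\,(n\rho)^{1/2}\,\frac f\rho .
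\end{align*}
So $E'\lesssim f/\rho$ and \eqref{key} remain true when $n\rho\leq1$, with
constants that now depend on $\nu$. In Sections~\ref{ss:atom} and \ref{ss:dim}
we used \eqref{key} only with $\rho\leq1$ and $n\rho^d\leq1$. Since $r\leq2$
means $d\leq1$, these conditions imply $n\rho\leq1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CW}
Dongho Chae and J\"org Wolf.
\newblock Energy concentrations and Type I blow-up for the 3D Euler equations.
\newblock {\em Comm. Math. Phys.}, 376, 2020. arXiv:1706.02020.

\bibitem{DDI}
Luigi De Rosa, Theodore D. Drivas, and Marco Inversi.
\newblock On the support of anomalous dissipation measures.
\newblock arXiv:2301.09603.

\bibitem{LS1}
Trevor M. Leslie and Roman Shvydkoy.
\newblock Conditions implying energy equality for weak solutions of the
Navier--Stokes equations.
\newblock {\em SIAM J. Math. Anal.}, 50, 2018. arXiv:1606.02363.

\bibitem{LS2}
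Trevor M. Leslie and Roman Shvydkoy.
\newblock The energy measure for the Euler and Navier--Stokes equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 230, 2018. arXiv:1705.04420.

\bibitem{S}
Roman Shvydkoy.
\newblock A study of energy concentration and drain in incompressible fluids.
\newblock {\em Nonlinearity}, 26, 2013. arXiv:1205.1544.

\bibitem{TY}
Wenke Tan and Zhaoyang Yin.
\newblock The energy conservation and regularity for the Navier--Stokes
equations.
\newblock arXiv:2107.04157.

\end{thebibliography}

\end{document}
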